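# A complete simulation rule for live trace inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attie proved that five kinds of liveness-preserving simulation are sound for live trace inclusion between infinite-state Streett automata. We give one simulation rule that is sound and complete for all such automata, and none of whose premises mentions an infinite execution. For countable automata its configurations are finite, but they carry countable ordinals. We determine exactly when this is unavoidable: a countable specification has a sound and complete rule with countable certificates if and only if its set of live traces is Borel. We also show that Attie's simulations, even when chained, are incomplete for a four-state specification, and we prove his conjecture on finitely many complemented pairs.

## 1. Background and results

### Setting

An *automaton* has states, start states and steps $(s,a,s')$. An action is either external, from a set $\Sigma$, or internal. We write every internal action as $\tau$ and put $\Sigma_\tau=\Sigma\cup\{\tau\}$. A *fragment* is a sequence of consecutive steps, and an *execution* is a fragment beginning in a start state. The *trace* $\mathrm{tr}$ of a fragment or action sequence is its subsequence of external actions.

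A *live automaton* also has a family, of any cardinality, of *pairs* $(R,G)$ of sets of states. An execution is *live* if it is infinite and, for every pair, it visits $G$ infinitely often whenever it visits $R$ infinitely often. Let $LT(A)\subseteq\Sigma^*\cup\Sigma^\omega$ be the set of traces of live executions of $A$. Write $A\sqsubseteq B$ if $LT(A)\subseteq LT(B)$.

Attie [3] also requires *machine closure*: every finite execution extends to a live one. Our positive results do not need it, and all our counterexamples satisfy it.

A live automaton is *countable* if it has countably many states, actions and pairs. It has *countable invisible nondeterminism* if each finite word is the trace of only countably many finite executions.

### Best previous results

* **Sound simulations.** Attie's main theorem [3] says that $A\sqsubseteq B$ follows from a liveness-preserving forward simulation, refinement mapping, history relation, image-finite backward simulation or image-finite prophecy relation. No converse is proved. The recent simulations of Correnson, Kuhn and Finkbeiner [4] are also sound but incomplete.
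* **Completeness for restricted specifications.** Abadi and Lamport [1] prove completeness of refinement mappings with auxiliary variables when $A$ is machine closed and $B$ is internally continuous with finite invisible nondeterminism. Complete methods also exist for finitely nondeterministic safety specifications [12], for finite-state specifications [11] and systems [9], and when an automaton for the *violations* of the specification is supplied [16].
* **Completeness with global premises.** Hesselink's eternity variables [6] and the prophecy variables of Lamport and Merz [13] remove the finiteness restrictions. Their completeness proofs store infinite behaviours in variables, and preservation of liveness remains a premise about infinite executions.
* **A barrier.** With countable nondeterminism, inclusion is $\Pi^1_2$-complete in general (Sistla [15]).

### New results

Section 2 defines *$\theta$-simulations*, where $\theta$ is an ordinal. Their premises concern one step of $A$ and finite fragments of $B$.

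**Theorem 1 (soundness and completeness).**

(a) For every live automaton $B$ there is an ordinal $\theta(B)$ such that, for every $\theta\ge\theta(B)$ and every live automaton $A$,
$$A\sqsubseteq B\iff\text{there is a $\theta$-simulation from $A$ to $B$.}$$
For $\theta<\theta(B)$ the rule is unsound. Moreover $\theta(B)\le\kappa(B)^+$, where $\kappa(B)$ is the branching cardinal defined in Section 2.

(b) If $B$ has countable invisible nondeterminism and countably many pairs, then $A\sqsubseteq B$ if and only if there is a *finitary* $\omega_1$-simulation from $A$ to $B$.

If $A$ also has countably many pairs, each configuration in (b) is a finite object built from states, actions, integers and countable ordinals. In (a), configurations may be infinite. As in [1, 6], completeness is semantic: no assertion language is fixed.

The next theorem concerns all possible rules. Code countable live automata over a fixed countable $\Sigma$ as points of Cantor space. Projective classes are boldface throughout. A *countable rule for $B$* is a $\Sigma^1_2$ relation $V(A,c)$, with $c\in2^{\mathbb N}$, read as "$c$ is a valid certificate for $A$". It is *sound and complete* if, for every machine-closed countable $A$,
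$$A\sqsubseteq B\iff\exists c\,V(A,c).$$
This notion allows countable intermediate automata, invariants, simulation relations and rankings into countable well-orders. It also allows premises of the form "every live execution has this Borel property", such as Attie's derived pairs.

**Theorem 2 (dichotomy).** For a countable live automaton $B$, the following are equivalent:

1. $LT(B)$ is Borel.
2. $\theta(B)<\omega_1$.
3. $B$ has a sound and complete countable rule.

If they hold, the set of countable $A$ with $A\sqsubseteq B$ is $\Pi^1_1$. Otherwise it is $\Pi^1_2$-complete.

So whenever any countable rule works for $B$, ours works with a countable ordinal.

**Theorem 3 (strictness).** For each $k\ge2$ there are a one-state $A_k$ and a $2k$-state $B_k$ with $A_k\sqsubseteq B_k$ such that:

(a) no finite chain of Attie's five simulations, through arbitrary live automata, leads from $A_k$ to $B_k$;

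(b) there is an $\omega_1$-simulation with at most $k$ pebbles per configuration, but none with at most $k-1$.

Finally, Attie conjectured [3, §3] that, with unboundedly many outstanding requests, "every request is eventually satisfied" cannot be stated with finitely many pairs.

**Theorem 4.** No finite family of pairs expresses this property on Attie's database automaton *DB-Spec*.

**Sources of the ideas.** The budgets below adapt explicit scheduling [2, 16]. Multiple pebbles and buffers come from finite-state simulation games [5, 7]. Guessing ranks to witness rejection comes from Klarlund's complementation [10] and from Shoenfield's tree [14], on which the completeness proof is modelled. To my knowledge, the resulting rule and the four theorems are new.

## 2. The rule

### Budgets

A nonempty fragment *meets* a set if one of its states after the first lies in that set. Otherwise it *misses* the set.

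Let $L$ be the family of pairs of $A$. If $L$ is countably infinite, fix finite subfamilies $L_1\subseteq L_2\subseteq\cdots$ with union $L$. Otherwise put $L_n=L$.

The *budget graph* $\Gamma(A)$ has a root $\bot$ and nodes $(s,n,c)$, where $s$ is a state, $n\ge1$, and $c:L_n\to\mathbb N$. Its edges are labelled by nonempty finite fragments.

* A nonempty finite execution ending in $s$ labels an edge $\bot\to(s,1,c)$, for every $c$.
* A fragment $\sigma$ from $s$ to $s'$ labels an edge $(s,n,c)\to(s',n+1,c')$ if the following holds for each $p=(R,G)\in L_n$: when $\sigma$ misses $G$, we have $c'(p)\le c(p)$, with strict inequality if $\sigma$ meets $R$.

We keep only the nodes reachable from $\bot$. A *step edge* is an edge labelled by a single step.

**Lemma 5.** Cut an infinite execution $\alpha$ into nonempty finite fragments $\sigma_0,\sigma_1,\dots$ in any way. Then $\alpha$ is live if and only if these fragments label a path from $\bot$.

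*Proof.* Suppose they label a path with budgets $c_1,c_2,\dots$. Let $p=(R,G)$ be a pair such that $G$ is visited finitely often. For all large $n$, we have $p\in L_n$ and $\sigma_n$ misses $G$. So $c_n(p)$ is eventually nonincreasing, hence eventually constant. From then on $\sigma_n$ misses $R$. Thus $\alpha$ is live.

Conversely, let $\alpha$ be live. Let $c_n(p)$ be the number of $m\ge n$ such that $\sigma_m$ meets $R$ and all of $\sigma_n,\dots,\sigma_m$ miss $G$. Liveness makes this number finite. If $\sigma_n$ misses $G$, then $c_n(p)-c_{n+1}(p)$ is $1$ when $\sigma_n$ meets $R$ and $0$ otherwise. These budgets give the required path. ∎

Let $\kappa(B)$ be the least infinite cardinal that bounds the number of edges of $\Gamma(B)$ with any given source and trace.

Under the hypotheses of Theorem 1(b), $\kappa(B)=\aleph_0$. Indeed, a reachable state begins only countably many finite fragments with a given trace, and there are only countably many budgets.

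### Pebbles

Fix $A$, $B$ and an ordinal $\theta$. A *pebble* is a triple $(b,w,\xi)$ consisting of a node $b$ of $\Gamma(B)$, a *buffer* $w\in\Sigma_\tau^*$, and a *credit* $\xi<\theta$. The buffer holds the actions of $A$ that this pebble has yet to match.

A *move* of this pebble consists of an edge $b\xrightarrow{\beta}b'$ and a factorization $w=vw'$ with $v$ nonempty and $\mathrm{tr}(v)=\mathrm{tr}(\beta)$. The *results* of the move are all pebbles $(b',w',\eta)$ with $\eta<\xi$.

A *configuration* is a pair $(d,X)$, where $d$ is a node of $\Gamma(A)$ and $X$ is a set of pebbles. Consider a step edge $d\to d'$ with action $a$, and let $Xa$ be $X$ with $a$ appended to every buffer.

* A *response* consists of a subset of $Xa$ to keep and a set of moves of pebbles in $Xa$. A pebble may be both kept and moved, and may be moved in several ways.
* An *outcome* of the response is any configuration $(d',X')$ in which $X'$ consists of the kept pebbles and one result of each chosen move.

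**Definition.** A *$\theta$-simulation* from $A$ to $B$ is a set $S$ of configurations with an ordinal-valued function $\rho$ on $S$ such that:

* **(S1)** For every $\xi<\theta$, the *initial configuration* $(\bot,\{(\bot,\varepsilon,\xi)\})$ lies in $S$.
* **(S2)** For every $C=(d,X)\in S$ and every step edge leaving $d$, there is a response all of whose outcomes $C'$ satisfy $C'\in S$ and $\rho(C')<\rho(C)$.

It is *finitary* if all its configurations have finitely many pebbles and the responses in (S2) have finitely many moves.

Intuitively, an opponent runs $A$ and claims that the resulting trace is not in $LT(B)$. The credits are the opponent's bounds on how long each pebble can keep moving. The function $\rho$ refutes the claim by induction. The base case is a move of a pebble with credit $0$, since such a response has no outcomes. Section 5 gives an explicit example.

## 3. Proof of Theorem 1

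For $x\in\Sigma_\tau^\omega$ write $x[k,l)=x_k\cdots x_{l-1}$. Let $D_x$ be the directed graph whose vertices are the pairs $(b,k)$, with $b$ a node of $\Gamma(B)$ and $k\in\mathbb N$. It has an edge $(b,k)\to(b',l)$ when $k<l$ and some edge $b\to b'$ of $\Gamma(B)$ has trace $\mathrm{tr}(x[k,l))$.

Put $r_x(v)=\infty$ if an infinite path starts at $v$. Otherwise let
$$r_x(v)=\sup\{r_x(v')+1: v\to v'\}.$$
We regard $\infty$ as larger than every ordinal, and write $r(x)=r_x(\bot,0)$.

**Lemma 6.** $r(x)=\infty$ if and only if $\mathrm{tr}(x)\in LT(B)$.

*Proof.* An infinite path from $(\bot,0)$ yields a live execution of $B$ by Lemma 5. The second coordinates along the path tend to infinity, so this execution has trace $\mathrm{tr}(x)$.

Conversely, let $\beta$ be live with trace $\mathrm{tr}(x)$. Cut $\beta$ and $x$ into nonempty finite pieces with equal traces, as follows. If the trace is infinite, cut both after each external action. If it is finite, take nonempty first pieces containing all external actions, and then single steps. By Lemma 5 the pieces of $\beta$ label a path from $\bot$. This gives an infinite path in $D_x$. ∎

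**Proposition 7.** A $\theta$-simulation from $A$ to $B$ exists if and only if $r(x)\ge\theta$ for the action sequence $x$ of every live execution of $A$. If $\kappa(B)=\aleph_0$, the simulation can be taken finitary.

*Proof. Only if.* Let $(S,\rho)$ be a $\theta$-simulation. Suppose some live execution has an action sequence $x$ with $r(x)<\theta$. By Lemma 5, its steps label a path $\bot=d_0,d_1,\dots$ of step edges.

We construct $C_n=(d_n,X_n)\in S$ in which every pebble has the form
$$\bigl(b,\;x[k,n),\;r_x(b,k)\bigr)\quad\text{for some }k\le n.\tag{1}$$
Let $C_0$ be the initial configuration with credit $r(x)$.

Given $C_n$, take the response to $d_n\to d_{n+1}$ supplied by (S2). Kept pebbles have form (1) at time $n+1$. A move of a pebble of form (1) determines an edge $(b,k)\to(b',l)$ of $D_x$ with $l\le n+1$. Since $r_x(b',l)<r_x(b,k)$, we may choose the result with credit $r_x(b',l)$. These choices give an outcome $C_{n+1}\in S$.

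Now $\rho(C_0)>\rho(C_1)>\cdots$, which is impossible.

*If.* When $\kappa(B)=\aleph_0$, consider only finite configurations and finite responses throughout this part.

Define sets $S_\gamma$ by recursion on the ordinal $\gamma$. A configuration $(d,X)$ belongs to $S_\gamma$ if every step edge leaving $d$ has a response whose outcomes all lie in $\bigcup_{\delta<\gamma}S_\delta$. These sets increase, so they stabilize at some $S$. For $C\in S$, let $\rho(C)$ be the least $\gamma$ with $C\in S_\gamma$. Then (S2) holds. Stabilization also gives:

(2) If $(d,X)\notin S$, there is a step edge leaving $d$ for which every response has an outcome outside $S$.

Suppose (S1) fails at an initial configuration $C_0$ with credit $\xi_0<\theta$. We construct $C_n=(d_n,X_n)\notin S$ for all $n$. In round $n$, take the step edge given by (2) and respond as follows.

* In the general case, keep all pebbles and make all available moves.
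* When $\kappa(B)=\aleph_0$, enumerate in advance the edges of $\Gamma(B)$ with each given source and trace. Keep all pebbles, and make every available move whose edge is among the first $n$ in its enumeration. This response is finite, because there are finitely many pebbles and each buffer has finitely many prefixes.

Let $C_{n+1}$ be an outcome outside $S$.

By Lemma 5, the chosen step edges form a live execution of $A$. Let $x$ be its action sequence. Say that $(b,k,\xi)$ *appears* if $(b,x[k,n),\xi)\in X_n$ for some $n\ge k$. Since all pebbles are kept, this then holds for all larger $n$.

Suppose $(b,k,\xi)$ appears and $(b,k)\to(b',l)$ in $D_x$. The corresponding move is made in all sufficiently late rounds, so $(b',l,\eta)$ appears for some $\eta<\xi$. By induction on $\xi$, it follows that $r_x(b,k)\le\xi$ whenever $(b,k,\xi)$ appears.

In particular $r(x)\le\xi_0<\theta$, contrary to the hypothesis. So (S1) holds. ∎

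*Proof of Theorem 1.* Define
$$\theta(B)=\sup\{r(x)+1:\ x\in\Sigma_\tau^\omega,\ \mathrm{tr}(x)\notin LT(B)\}.$$
If $\theta\ge\theta(B)$, then by Lemma 6, $r(x)\ge\theta$ holds exactly when $\mathrm{tr}(x)\in LT(B)$. Proposition 7 gives the equivalence in (a).

If $\theta<\theta(B)$, choose $x$ with $\theta\le r(x)<\infty$. Let $A$ be an infinite line performing $x$, with no pairs. It has a $\theta$-simulation to $B$, although $A\not\sqsubseteq B$.

At most $\kappa(B)$ vertices of $D_x$ are reachable from $(\bot,0)$. When $r(x)\ne\infty$, their ranks include every ordinal up to $r(x)$, so $r(x)<\kappa(B)^+$. Hence $\theta(B)\le\kappa(B)^+$.

Part (b) is the case $\kappa(B)=\aleph_0$. ∎

## 4. Proof of Theorem 2

We use these standard facts [8]. All trees are trees of finite sequences over countable sets.

* **(F1)** Every analytic set of sequences has the form $\{w:U(w)\text{ is ill-founded}\}$, where $U(w)$ is a tree on $\mathbb N$ depending continuously on $w$.
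* **(F2)** For $\gamma<\omega_1$, the well-founded trees of rank below $\gamma$ form a Borel set.
* **(F3)** The ranks in an analytic set of well-founded trees are bounded below $\omega_1$.
* **(F4)** If $T,U$ are well-founded and $T$ has smaller rank, some map $T\to U$ preserves proper extension.
* **(F5)** Some $\Pi^1_2$ set is not $\Sigma^1_2$.

For countable automata, "$\alpha$ is a live execution of $A$" is a Borel relation, and $\mathrm{tr}$ is a Borel map. So $LT(B)$ is analytic. The statement "every live execution of $A$ has its trace in $LT(B)$" is therefore $\Pi^1_2$ in $A$. It is $\Pi^1_1$ if $LT(B)$ is Borel.

**1 ⇒ 2.** The set $E=\{x:\mathrm{tr}(x)\notin LT(B)\}$ is Borel. The tree of finite paths from $(\bot,0)$ in $D_x$ is a tree over a fixed countable set, and it depends continuously on $x$. For $x\in E$ it is well-founded and its root has rank $r(x)$. By (F3), $\theta(B)<\omega_1$.

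**2 ⇒ 3.** Fix a countable $\theta\ge\theta(B)$. For coded automata $A$, the finite configurations range over a fixed countable set. A certificate consists of a set $S$ of them and a well-founded relation on $S$, which replaces the comparison of $\rho$-values.

Conditions (S1) and (S2), with finite responses, quantify only over countable sets, so they are Borel. Well-foundedness is $\Pi^1_1$. This is therefore a countable rule. It is sound and complete by Theorem 1 and the finitary part of Proposition 7.

**Hardness, and 3 ⇒ 1.** Assume that $LT(B)$ is not Borel, and let $Z\subseteq\mathbb N^{\mathbb N}$ be any $\Pi^1_2$ set. We construct a continuous map $z\mapsto A_z$ into machine-closed countable automata such that
$$z\in Z\iff A_z\sqsubseteq B.\tag{3}$$
This proves $\Pi^1_2$-hardness. It also refutes condition 3, since a sound and complete countable rule would make every such $Z$ a $\Sigma^1_2$ set, contrary to (F5).

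Let $P$ be the set of finite prefixes of words in $LT(B)$. Let $[P]$ be the closed set of infinite words all of whose finite prefixes lie in $P$. There are only countably many finite words, so
$$N=[P]\setminus LT(B)$$
is not Borel.

By (F1), choose $U$ such that an infinite word $w$ lies in $LT(B)$ exactly when $U(w)$ is ill-founded. The ranks of $U(w)$ for $w\in N$ are unbounded in $\omega_1$. Otherwise (F2) would make $N$ Borel.

Again by (F1), choose trees $T(z,y)$, continuous in $(z,y)$, such that
$$z\in Z\iff T(z,y)\text{ is ill-founded for every }y\in\mathbb N^{\mathbb N}.$$

Let $F$ be the set of tuples $(z,w,y,f)$ such that

* $w\in[P]$ and $f:\mathbb N^{<\omega}\to\mathbb N^{<\omega}$;
* $f$ maps $T(z,y)$ into $U(w)$ and preserves proper extension on $T(z,y)$.

Every violation has a finite witness, so $F$ is closed. Put $W_z=\{w:\exists y,f\ (z,w,y,f)\in F\}$. We claim that
$$z\in Z\iff W_z\subseteq LT(B).\tag{4}$$

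If $z\in Z$ and $(z,w,y,f)\in F$, then $f$ sends an infinite branch of $T(z,y)$ to an infinite chain in $U(w)$. So $w\in LT(B)$.

If $z\notin Z$, choose $y$ with $T(z,y)$ well-founded, and then $w\in N$ with $U(w)$ of larger rank. By (F4), $w\in W_z\setminus LT(B)$. This proves (4).

It remains to build $A_z$. Code $(y,f)$ homeomorphically by $e\in\mathbb N^{\mathbb N}$. Let $F^*$ consist of the empty triple and all triples of equal-length prefixes of members $(z,w,e)$ of $F$. The automaton $A_z$ has no pairs and is defined as follows.

* Its main states are the $(v,t)$ with $(z[0,|v|),v,t)\in F^*$. It starts in $(\varepsilon,\varepsilon)$.
* It has a step $(v,t)\xrightarrow{a}(va,tj)$ whenever both ends are main states.
* For each $v\in P$, fix $x_v\in\Sigma_\tau^\omega$ with $v\,\mathrm{tr}(x_v)\in LT(B)$, independently of $z$. Each main state $(v,t)$ has a $\tau$-step into a separate infinite line performing $x_v$.

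Every state has a successor, so $A_z$ is machine closed. The presence of each state or step depends on finitely much of $z$, so $z\mapsto A_z$ is continuous.

Since $F$ is closed, the infinite executions that stay in main states have exactly the traces in $W_z$. All other infinite executions have traces in $LT(B)$. So (4) gives (3). ∎

**Example.** The non-Borel case already occurs with one register and one pair. Let $\Sigma=\mathbb Q$. Take states $(q,i)$ with $q\in\mathbb Q\cup\{\infty\}$ and $i\in\{0,1\}$, starting at $(\infty,0)$. On action $a$, the state $(q,i)$ may go to $(q,0)$, or to $(a,1)$ if $a<q$. Require $i=1$ infinitely often.

The live traces are the sequences with an infinite strictly decreasing subsequence, that is, those whose range is not well-ordered. This set is not Borel, because linear orders on $\mathbb N$ can be embedded in $\mathbb Q$ by a continuous procedure and the set of well-orders is not Borel [8]. So no countable rule is sound and complete for this specification, whereas finitary $\omega_1$-simulations are.

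## 5. Proof of Theorem 3

Let $\Sigma=\{1,\dots,k\}$. The automaton $A_k$ has one state, a loop for each letter, and no pairs.

The automaton $B_k$ has states $(j,i)\in\Sigma\times\{0,1\}$ and start states $(j,0)$. On letter $a$, the state $(j,i)$ goes to $(j,1)$ if $a=j$ and to $(j,0)$ otherwise. In its single pair, $R$ is the set of all states and $G=\Sigma\times\{1\}$.

Thus $B_k$ initially *guesses* a letter $j$ that will occur infinitely often. Both automata are machine closed and have live trace set $\Sigma^\omega$.

### Part (a)

Give sets of infinite executions the product topology, with states and actions discrete.

**Lemma 8.** Suppose one of Attie's five simulations leads from $A$ to $B$. Then for every compact set $K$ of live executions of $A$, there is a compact set $K'$ of live executions of $B$ with the same set of traces.

*Proof.* Refinement mappings and history relations are forward simulations, and prophecy relations are backward simulations. So there are two cases.

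In both, the simulation consists of a relation $g$ between states and a map $h$. The map assigns to each pair $(R,G)$ of $B$ a pair $(R',G')$ satisfied by all live executions of $A$. Write $g[s]$ for the states related to $s$ that lie in the chosen invariant of $B$.

Say that a possibly empty finite fragment $\beta$ *matches* a step $(s,a,s')$ if it leads from $g[s]$ to $g[s']$, has trace $\mathrm{tr}(a)$, and satisfies the following for every pair:

* if $\beta$ contains a state of $R$, then $s$ or $s'$ lies in $R'$;
* if $s$ or $s'$ lies in $G'$, then $\beta$ contains a state of $G$.

Suppose fragments matching the steps of a live execution concatenate to an infinite execution. Then that execution is live: infinitely many visits to $R$ force infinitely many to $R'$, hence to $G'$, hence to $G$.

*Forward case.* Each start state is related to a start state. From related reachable states, each step has a matching fragment. This fragment can be chosen nonempty unless the step is "always-silent", and each live execution has infinitely many steps that are not always-silent.

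Fix one choice for each start state, and one for each combination of a step and a related state of $B$. Concatenation defines a continuous trace-preserving map from live executions to live executions. Let $K'$ be the image of $K$.

*Backward case.* Here the definition gives the following:

* $g[s]$ is finite and nonempty for reachable $s$;
* $g[s]$ consists of start states if $s$ is a start state;
* for each reachable step $(s,a,s')$ and each $u'\in g[s']$, some matching fragment ends in $u'$;
* each live execution has infinitely many steps that no empty fragment matches.

Fix a matching fragment for each step and pair of endpoints for which one exists. Let $H$ be the set of $(\alpha,(u_n)_n)$ such that $\alpha=s_0a_0s_1\cdots\in K$ and, for every $n$, some fragment from $u_n$ to $u_{n+1}$ matches $(s_n,a_n,s_{n+1})$.

Since $K$ is compact, there are finitely many possibilities for each $s_n$, hence for each $u_n$. So $H$ is a closed subset of the product of $K$ with finite sets, and is compact. By König's lemma, $H$ projects onto $K$. Concatenating the fixed fragments maps $H$ continuously to live executions of $B$ and preserves traces. Let $K'$ be the image. ∎

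*Remark.* We read the non-silence clause for forward simulations in the way the soundness proof in [3] uses it. Its literal wording allows the nonempty fragment to start at a different related state. That reading is unsound: with no pairs, relate a single state with a $\tau$-loop to both states of $u\xrightarrow{a}u'\xrightarrow{\tau}u'$.

Now suppose a chain leads from $A_k$ to $B_k$. The set of all live executions of $A_k$ is compact. Applying Lemma 8 along the chain gives a compact set $K'$ of live executions of $B_k$ whose traces cover $\Sigma^\omega$.

Let $F_j$ be the set of traces of the members of $K'$ that guess $j$. It is compact, since $B_k$ has no internal steps. It is disjoint from the dense set of words with finitely many occurrences of $j$. So each $F_j$ is nowhere dense, and $F_1,\dots,F_k$ cannot cover $\Sigma^\omega$. This contradiction proves (a).

### Part (b)

*Upper bound.* Let $S$ contain the initial configurations, with $\rho=\omega_1$. Let it also contain every configuration with exactly $k$ pebbles, one for each guess, all with budget $0$ and buffer in $\Sigma^*$. For these put
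$$\rho=\xi_1\oplus\cdots\oplus\xi_k<\omega_1,$$
the natural sum of the credits. It is strictly increasing in each argument.

At the first step, move the root pebble once for each guess, with budget $0$, and discard it. At a later step with letter $j$, replace the pebble guessing $j$ by moving it through its whole buffer, and keep the others. The fragment ends in $G$, so the new budget may be $0$. One credit decreases, so $\rho$ decreases. Thus (S2) holds.

*Lower bound.* Suppose every configuration of an $\omega_1$-simulation has fewer than $k$ pebbles. Start with root credit $\omega^2$. We maintain the following invariant: a non-root pebble with budget $c$, whose buffer contains $m$ occurrences of its guess, has credit $\omega\cdot m+c$.

In each round, play a letter that no current pebble guesses. This preserves the invariant for existing pebbles. For each move in the response given by (S2), choose the credit prescribed by the invariant. That credit is legal in each case:

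* A move from the root receives a credit below $\omega^2$.
* A move of another pebble that consumes an occurrence of its guess decreases $m$.
* Any other move misses $G$ and meets $R$, so it keeps $m$ and decreases $c$.

We obtain an infinite sequence of outcomes along which $\rho$ decreases, a contradiction. ∎

## 6. Proof of Theorem 4

A state of *DB-Spec* [3, §4] consists of a set of requested queries and a set of answered queries, both initially empty. Any query can be requested, and any pending query can be answered. There are infinitely many queries, and we identify some of them with $\mathbb N$.

Given finitely many pairs, colour each state by its membership in their component sets. There are finitely many colours, and whether an infinite execution satisfies the pairs depends only on which colours it visits infinitely often. We construct two executions that agree in this respect, exactly one of which answers every request.

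Write $[P;n]$ for the state in which $0,\dots,n-1$ have been requested and exactly the queries in $P$ are pending. For $x<y<z$, define a fragment $\varphi(x,y,z)$ as follows. It starts at $[\{x\};y]$ and requests $y$. It then requests and immediately answers each of $y+1,\dots,z-1$, ending at $[\{x,y\};z]$.

Colour the triple $\{x,y,z\}$ by the set of colours of all states of $\varphi(x,y,z)$. By Ramsey's theorem, there are $h_0<h_1<\cdots$ all of whose triples receive the same set $\Delta$.

Both executions begin by reaching $[\{h_0\};h_1]$. Then, for $i=0,1,2,\dots$:

* The first performs $\varphi(h_i,h_{i+1},h_{i+2})$ and answers $h_i$, reaching $[\{h_{i+1}\};h_{i+2}]$.
* The second performs $\varphi(h_0,h_{i+1},h_{i+2})$ and answers $h_{i+1}$, reaching $[\{h_0\};h_{i+2}]$.

After the common prefix, every state belongs to one of these $\varphi$-fragments. So each execution visits exactly the colours in $\Delta$ infinitely often. The first answers every request, and the second never answers $h_0$. ∎

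The theorem concerns the given state space. If a history variable records that the oldest pending request has just been answered, one pair suffices.
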